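\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{propdfn}[thm]{Proposition-Definition}

\begin{document}

\title[Inverting the Patterson-Sullivan map]{A short proof of the
  Patterson-Sullivan embedding theorem for outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A theorem of Kapovich and Nagnibeda states that Patterson-Sullivan
  currents embed the outer space of a free group into the space of
  projectivized geodesic currents, and that the volume entropy is
  continuous on outer space and real-analytic on its open simplices.
  We give a short proof. The main step is a formula, with an explicit
  error term, that recovers the translation lengths of a tree, up to
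  scale, from its current. It yields both the injectivity of the map
  and the continuity of its inverse, without any rigidity theorem.
\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20E05, 20E08, 37D40}

\keywords{free groups, outer space, Patterson-Sullivan measures,
  geodesic currents, bounded cancellation}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be a free group of finite rank $k\ge 2$ and let $\partial^2F$
be the space of ordered pairs of distinct points of its boundary. The
$F$-invariant Radon measures on $\partial^2F$ are called
\emph{geodesic currents}. Up to scale, the nonzero ones form a compact
space $\mathbb PCurr(F)$. For a closed surface, Bonahon~\cite{Bo}
embedded Teichm\"uller space in the corresponding space of currents.
For $F$, the role of Teichm\"uller space is played by the \emph{outer
  space} $CV(F)$ of Culler and Vogtmann~\cite{CV}, whose points are
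metric trees with an action of $F$.

A tree $X\in CV(F)$ has a \emph{Patterson-Sullivan current} $\nu_X$,
defined up to scale, and we put $\tau(X)=[\nu_X]$. We write $h(X)$ for
the Hausdorff dimension of $\partial X$, which is also the volume
entropy of $X$. The definitions are recalled in
Section~\ref{sect:def}. Our purpose is to give a short proof of the
main result of Kapovich and Nagnibeda~\cite{KN}:

\begin{theor}\label{A}
  The map $\tau:CV(F)\to\mathbb PCurr(F)$ is a homeomorphism onto its
  image. The function $h$ is continuous on $CV(F)$ and real-analytic
  on each open simplex.
\end{theor}

In~\cite{KN}, continuity and analyticity come from computing the
Jacobian of a system of equations indexed by the edges of a graph.
Injectivity is deduced from Furman's rigidity theorem for hyperbolic
groups~\cite[Theorem~2]{Fur}. The embedding property is then inferred
from the local compactness of $CV(F)$ (we refer to the arXiv version).
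This last step needs a further argument, because a continuous
injection of a locally compact space, such as $[0,1)\to\mathbb
R/\mathbb Z$, can have a discontinuous inverse.
Oreg\'on-Reyes~\cite[Theorem~1.8]{OR} later proved continuity in the
setting of arbitrary hyperbolic groups, also referring to Furman for
injectivity. We do not know of an earlier proof that $\tau^{-1}$ is
continuous.

We obtain injectivity and the continuity of $\tau^{-1}$ from one
inequality. Fix a free basis $A$ of $F$, with Cayley tree $T_A$. For
$g\ne1$ let $\langle g,\nu\rangle$ be the $\nu$-measure of the set of
oriented lines of $T_A$ that pass through $1$ and then through $g$.
Whenever the measures involved are positive, put
\[
D_n(g,\nu):=\frac1n\log
\frac{\langle g,\nu\rangle}{\langle g^{n+1},\nu\rangle},
\qquad
E(\nu):=\max_{g\in P}D_{8k}(g,\nu),
\]
where $P:=A\cup\{ab:a,b\in A\}$. Let $\ell_X(g)$ denote the
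translation length of $g$ in $X$.

\begin{theor}\label{B}
  For every $X\in CV(F)$, every cyclically reduced $g\ne1$ and every
  $n\ge1$,
  \[
  \bigl|D_n(g,\nu_X)-h(X)\,\ell_X(g)\bigr|\le\frac{8k}{n}\,E(\nu_X).
  \]
\end{theor}

The right-hand side depends continuously on the current. Hence
$h(X)\ell_X(g)$ is a locally uniform limit of continuous functions of
$\tau(X)$, and this inverts $\tau$.

Theorem~\ref{B} is a form of Sullivan's shadow lemma~\cite{Su}. For a
fixed tree, the relation between translation lengths and the decay of
$\nu_X$ on cylinders was studied by Kapovich and Nagnibeda
in~\cite{KN2}. What we add is that the error is bounded, uniformly in
$X$, by a small multiple of the very lengths being estimated, so that
it can be absorbed. This rests on two classical facts about trees,
both proved in Section~\ref{sect:bc}: Cooper's bounded cancellation
lemma~\cite{Coo}, and the existence of a base-point that the
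generators do not move far. Such base-points are also used
in~\cite{OR} to prove continuity.

For the continuity of $\tau$ and the assertions about $h$
(Section~\ref{sect:pf}) we keep the linear system and the cylinder
formula of~\cite{KN}. We replace the Jacobian by the derivative of one
eigenvalue, as is usual in thermodynamic formalism. Apart from
textbook material, we quote only the facts in Section~\ref{sect:def},
which define the objects in Theorem~\ref{A}. For completeness,
Section~\ref{sect:min} derives the second theorem of~\cite{KN}, on
minimal entropy, by an argument of Lim~\cite{Lim}.

\section{Outer space and Patterson-Sullivan currents}\label{sect:def}

\begin{conv}
  All trees are simplicial and carry a free cocompact action of $F$,
  which is isometric when the tree has a metric $d$. Orbit maps
  identify the boundary of such a tree $X$ with $\partial F$. We write
  $[p,q]$ for the geodesic joining $p,q\in X\cup\partial F$.
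\end{conv}

In a metric tree, each $g\ne1$ translates a line $Ax(g)$ by
$\ell_X(g)>0$, and
\begin{equation}\label{axis}
  d(x,g^nx)=n\,\ell_X(g)+2d(x,Ax(g))\qquad(x\in X,\ n\ge1).
\end{equation}
If $Ax(a)$ and $Ax(b)$ are at distance $\delta>0$, then
$\ell_X(ab)=\ell_X(a)+\ell_X(b)+2\delta$. See~\cite[\S1]{CM}.

\begin{defn}[Outer space]
  The points of $CV(F)$ are the minimal metric trees $X$ with
  $vol(X/F)=1$, up to equivariant isometry.

  Let $\Gamma$ be a finite connected graph with all degrees at least
  three, together with an isomorphism $F\cong\pi_1(\Gamma)$. Let
  $S(\Gamma)$ be the set of assignments $L$ of nonnegative lengths to
  its non-oriented edges such that the total length is $1$ and the
  edges of length zero form a forest. Lifting $L$ to
  $\widetilde\Gamma$ and collapsing the edges of length zero gives a
  tree $X_L\in CV(F)$. The trees $X_L$ with $L>0$ form an \emph{open
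    simplex}. A subset of $CV(F)$ is open if its preimage in every
  $S(\Gamma)$ is open.
\end{defn}

We also use the other standard description of this topology: the map
$X\mapsto[\ell_X]$ is a homeomorphism from $CV(F)$ onto its image in
the projectivization of $\mathbb R^F$, where $\mathbb R^F$ has the
product topology (see \cite{CV,CM,GL}).

\begin{defn}[Cylinder sets]
  For a nontrivial reduced edge-path $\gamma$ in a tree, the
  \emph{cylinder} $Cyl(\gamma)$ is the set of
  $(\xi,\zeta)\in\partial^2F$ such that the oriented line
  $[\xi,\zeta]$ traverses $\gamma$.
\end{defn}

Cylinders are compact and open. For any one tree, the weak-$*$
topology on the space $Curr(F)$ of currents is the coarsest topology
making all the functions $\nu\mapsto\nu(Cyl(\gamma))$
continuous~\cite{Ka}. The space $\mathbb PCurr(F)$ has the quotient
topology.

\begin{propdfn}[Patterson-Sullivan currents, \cite{Su,Coor,BM}]
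  Let $X\in CV(F)$ and $x\in X$. The Hausdorff dimension of $\partial
  X$ for the metric $e^{-d(x,[\xi,\zeta])}$ equals
  \[
  h=h(X)=\lim_{R\to\infty}\frac1R\log\#\{g\in F:d(x,gx)\le R\}
  \in(0,\infty).
  \]
  Up to a common scalar, there is a unique family $(\mu_x)_{x\in X}$
  of nonzero finite Borel measures on $\partial F$ such that
  $\mu_{gx}(gU)=\mu_x(U)$ for all $g\in F$ and all Borel sets $U$, and
  \begin{equation}\label{conf}
    d\mu_x(\zeta)=e^{-hB_\zeta(x,y)}\,d\mu_y(\zeta),
    \quad\text{where }
    B_\zeta(x,y)=\lim_{z\to\zeta}\bigl(d(x,z)-d(y,z)\bigr).
  \end{equation}
  The measure $\nu_X$ on $\partial^2F$ given by
  \begin{equation}\label{ps}
    d\nu_X(\xi,\zeta)=e^{2h\,d(x,[\xi,\zeta])}\,
    d\mu_x(\xi)\,d\mu_x(\zeta)
  \end{equation}
  does not depend on $x$, and so is $F$-invariant. It is the
  \emph{Patterson-Sullivan current} of $X$.
\end{propdfn}

In~\cite{KN} this current is defined, following~\cite{Fur}, as the
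only one up to scale in the measure class of $\mu_x\times\mu_x$. Since
\eqref{ps} lies in that class, the definitions agree. The support of
$\mu_x$ is nonempty, closed and $F$-invariant, so it is all of
$\partial F$. In particular $\nu_X$ is positive on every cylinder.

In a tree, $B_\zeta(x,y)=d(x,y)-2d(y,[x,\zeta])$. Substituting
\eqref{conf} into \eqref{ps} therefore gives, for all $x,y\in X$,
\[
d\nu_X(\xi,\zeta)=e^{-h\,d(x,y)}\;
e^{2h\,\left(d(x,[\xi,\zeta])+d(y,[x,\zeta])\right)}\,
d\mu_x(\xi)\,d\mu_y(\zeta).\tag{$\dag$}
\]
We will integrate this identity twice: over cylinders of
$\widetilde\Gamma$, where the second exponent vanishes, and over
cylinders of $T_A$, where it is bounded.

\section{Perron-Frobenius theory and continuity}\label{sect:pf}

By the Perron-Frobenius theorem~\cite{Se}, the spectral radius of an
irreducible nonnegative matrix is a simple root of its characteristic
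polynomial, it has positive left and right eigenvectors, and no other
eigenvalue has a positive eigenvector. Recall also that a simple
eigenvalue and its eigenline depend analytically on the matrix.

\begin{conv}
  Fix $\Gamma$ as in the definition of $S(\Gamma)$. For oriented edges
  $e,e'$ of $\Gamma$, write $e\to e'$ if $ee'$ is a reduced path. For
  real $s$ and any real edge-lengths $L$, let $M(s,L)$ be the matrix
  whose $(e,e')$ entry is $\exp(-sL(e'))$ if $e\to e'$, and $0$
  otherwise.
\end{conv}

This matrix is well known to be irreducible. Indeed, the
non-backtracking random walk on oriented edges is doubly stochastic,
so every arrow $e\to e'$ lies on a directed cycle. Two edges with the
same origin have a common predecessor, so they communicate. As
$\Gamma$ is connected, all edges communicate.

\begin{prop}\label{prop:cont}
  The maps $h$ and $\tau$ are continuous on $CV(F)$, and $h$ is
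  real-analytic on each open simplex.
\end{prop}

\begin{proof}
  Let $L\in S(\Gamma)$ and $h=h(X_L)$. The collapse
  $\pi:\widetilde\Gamma\to X_L$ maps geodesics monotonically onto
  geodesics. Given an oriented edge $e$ of $\Gamma$, choose a lift,
  with terminal vertex $t$, and let $u_e>0$ be the
  $\mu_{\pi(t)}$-measure of the set of ends towards which this lift
  points. Scale the measures so that $\sum_eu_e=1$. Splitting this set
  of ends according to the next edge and using \eqref{conf}, we get
  \begin{equation}\label{lin}
    u_e=\sum_{e\to e'}\exp(-hL(e'))\,u_{e'},
    \qquad\text{that is,}\qquad M(h,L)u=u.
  \end{equation}
  Let $\gamma$ be a lift of a reduced path $e_1\dots e_m$. Apply
  $(\dag)$ with $x,y$ the $\pi$-images of the initial and terminal
  vertices of $\gamma$. On $Cyl(\gamma)$ we have $x\in[\xi,\zeta]$ and
  $y\in[x,\zeta]$, so
  \begin{equation}\label{cyl}
    \nu_{X_L}(Cyl(\gamma))=
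    \exp\Bigl(-h\sum_{i=1}^mL(e_i)\Bigr)\,u_{e_1^{-1}}\,u_{e_m}.
  \end{equation}
  It is thus enough to show that, near each point of $S(\Gamma)$, both
  $h$ and $u$ are restrictions of analytic functions of $L$.

  Let $\rho(s,L)$ be the spectral radius of $M(s,L)$ and let $w(s,L)$
  be its positive right eigenvector with coordinate sum $1$. Both are
  analytic, and \eqref{lin} says that $\rho(h,L)=1$ and $u=w(h,L)$.
  Differentiate $Mw=\rho w$ in $s$ and multiply by a positive left
  eigenvector $v$. For $L\in S(\Gamma)$ the matrix $\partial_sM$ is
  nonpositive and nonzero, so
  \[
  \partial_s\rho=\frac{v\,(\partial_sM)\,w}{v\,w}<0
  \qquad\text{for all }s.
  \]
  Hence $h$ is the only solution of $\rho(s,L)=1$, and the implicit
  function theorem shows that it is locally the restriction of an
  analytic function of $L$. The same then holds for $u=w(h,L)$.
\end{proof}

\section{Bounded cancellation}\label{sect:bc}

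\begin{conv}
  In this section and the next, $X\in CV(F)$ and
  $\Lambda:=\max_{g\in P}\ell_X(g)$.
\end{conv}

The first lemma is a variant of an argument of
Serre~\cite[I.6.5]{Ser}; see~\cite{BF} for generalizations.

\begin{lem}\label{lem:base}
  There is a point $x\in X$ with $d(x,ax)\le\Lambda$ for all $a\in A$.
\end{lem}

\begin{proof}
  By \eqref{axis}, the set $X_a=\{x:d(x,ax)\le\Lambda\}$ is a subtree
  containing $Ax(a)$. If $Ax(a)$ and $Ax(b)$ are at distance
  $\delta>0$, then $b$ moves the point of $Ax(a)$ nearest to $Ax(b)$
  by $\ell_X(b)+2\delta\le\ell_X(ab)\le\Lambda$. Thus the subtrees
  $X_a$, $a\in A$, meet pairwise. Finitely many subtrees that meet
  pairwise have a common point.
\end{proof}

The second lemma is due to Cooper~\cite{Coo}, and the constant is as
in~\cite[Lemma~3.1]{BFH}. We include the usual proof by Stallings
folds~\cite{St}.

\begin{lem}\label{lem:bc}
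  Let $x\in X$. Put $f(g)=gx$ for $g\in F$ and $f(\xi)=\xi$ for
  $\xi\in\partial F$. If $p,q\in F\cup\partial F$ and $g\in F$ lies on
  the geodesic $[p,q]$ of $T_A$, then
  \[
  d\bigl(gx,[f(p),f(q)]\bigr)\le\sum_{a\in A}d(x,ax).
  \]
\end{lem}

\begin{proof}
  The case $p,q\in F$ implies the others by passing to the limit.
  Extend $f$ linearly over the edges of $T_A$ and give each edge the
  length of its image, so that $vol(T_A/F)=\sum_ad(x,ax)$. After an
  equivariant subdivision of both trees, $f$ maps each edge
  isometrically onto an edge. We show that for every equivariant map
  of trees $f:Y\to X$ with this property, and all vertices $p,q$ of
  $Y$, the set $f([p,q])$ lies within $vol(Y/F)$ of $[f(p),f(q)]$. We
  use induction on the number of edges of $Y/F$.

  If $f$ is locally injective, it maps geodesics to geodesics.
  Otherwise two distinct edges $e,e'$ with a common origin have the
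  same image. Let $l$ be their length. Since $F$ acts freely on $X$,
  the map $f$ is injective on each orbit. So $e,e'$ project to
  distinct non-oriented edges of $Y/F$, and their terminal vertices
  project to distinct vertices. Identifying $ge$ with $ge'$ for all
  $g\in F$ therefore gives a tree $Y'$ with $vol(Y'/F)=vol(Y/F)-l$,
  and $f$ factors as $Y\xrightarrow{\phi}Y'\xrightarrow{f'}X$.

  The map $\phi$ identifies edges only in adjacent pairs. Hence the
  path $\phi([p,q])$ can repeat an edge only by crossing an edge of
  length $l$ and returning at once. Deleting these spikes leaves a
  path with no repeated edge, which is $[\phi(p),\phi(q)]$. Thus
  $\phi([p,q])$ lies within $l$ of $[\phi(p),\phi(q)]$. Since $f'$ is
  $1$-Lipschitz, the inductive hypothesis for $f'$ finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{B}]
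  Choose $x$ as in Lemma~\ref{lem:base}. Let $U$ be the set of
  infinite reduced words that do not begin with the first letter of
  $g$, and let $W$ be the set of those that do not begin with the
  first letter of $g^{-1}$. As $g$ is cyclically reduced, for every
  $m\ge1$ the cylinder of the path $[1,g^m]$ in $T_A$ is $U\times
  g^mW$.

  For $(\xi,\zeta)$ in this cylinder we have $1\in[\xi,\zeta]$ and
  $g^m\in[1,\zeta]$ in $T_A$. By Lemma~\ref{lem:bc}, the distances
  $d(x,[\xi,\zeta])$ and $d(g^mx,[x,\zeta])$ in $X$ are both at most
  $k\Lambda$. Now integrate $(\dag)$ over the cylinder with $y=g^mx$.
  Since $\mu_y(g^mW)=\mu_x(W)$, we obtain
  \[
  1\le
  \frac{\langle g^m,\nu_X\rangle\;e^{h\,d(x,g^mx)}}{\mu_x(U)\,\mu_x(W)}
  \le e^{4kh\Lambda}.
  \]
  Take logarithms and subtract the case $m=n+1$ from the case $m=1$.
  The denominator cancels, and $d(x,g^{n+1}x)-d(x,gx)=n\ell_X(g)$ by
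  \eqref{axis}. Therefore
  \[
  \bigl|D_n(g,\nu_X)-h\,\ell_X(g)\bigr|\le\frac{4k}{n}\,h\Lambda.
  \tag{$\ddag$}
  \]
  The elements of $P$ are cyclically reduced, so we may apply
  $(\ddag)$ with $n=8k$ to one whose translation length is $\Lambda$.
  This gives $h\Lambda-E(\nu_X)\le h\Lambda/2$, that is,
  $h\Lambda\le2E(\nu_X)$. Substituting this bound into $(\ddag)$
  proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
  By Proposition~\ref{prop:cont}, it remains to construct a continuous
  inverse of $\tau$ on the subspace $Z=\tau(CV(F))$ of $\mathbb
  PCurr(F)$.

  Let $g\ne1$ be cyclically reduced. Each of the functions
  $D_n(g,\cdot)$ and $E$ is continuous and scale-invariant on an open
  cone in $Curr(F)$ containing every $\nu_X$. So each defines a
  continuous function on $Z$. By Theorem~\ref{B}, the sequence
  $D_n(g,\cdot)$ converges locally uniformly on $Z$. Its limit is thus
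  a continuous function on $Z$, whose value at $\tau(X)$ is
  $h(X)\ell_X(g)$.

  Every nontrivial element of $F$ is conjugate to such a $g$, and
  $h(X)>0$. Hence $\tau(X)\mapsto[\ell_X]$ is a well-defined
  continuous map on $Z$. Since $[\ell_X]\mapsto X$ is also
  well-defined and continuous, their composition is the required
  inverse.
\end{proof}

\section{The extremal values of the volume entropy}\label{sect:min}

The second theorem of~\cite{KN} follows quickly from \eqref{lin}. The
proof of the lower bound and of its equality case is
Lim's~\cite{Lim}. Our only change is to allow edges of length zero, so
that trivalent graphs suffice.

\begin{thm}
  Every $X\in CV(F)$ satisfies $h(X)\ge(3k-3)\log2$. Equality holds
  exactly when $X/F$ is a trivalent graph whose edges all have the
  same length. The function $h$ is unbounded above.
\end{thm}

\begin{proof}
  Write $X=X_L$ with $\Gamma$ trivalent and $L\in S(\Gamma)$, and put
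  $y_e=\exp(-hL(e))u_e$. If $e',e''$ are the two successors of $e$,
  then \eqref{lin} gives
  \[
  \exp(hL(e))\,y_e=y_{e'}+y_{e''}\ge2\sqrt{y_{e'}y_{e''}}.
  \]
  There are $6k-6$ oriented edges, each with two predecessors.
  Multiplying over all of them gives $\exp(2h)\ge2^{6k-6}$, which is
  the lower bound.

  If equality holds, then $y_e$ depends only on the origin of $e$, so
  $\exp(hL(e))y_e=2y_{e^{-1}}$. Multiplying by the same equation for
  $e^{-1}$ gives $hL(e)=\log2$ for every $e$. Thus no edge is
  collapsed and all lengths agree. Conversely, if $L\equiv1/(3k-3)$,
  then summing \eqref{lin} over $e$ gives $\exp(h/(3k-3))=2$.

  Finally, take a rose of volume one with petals $a,b,\dots$, where
  $a$ has length $1/N$. The $N^r$ elements $a^{j_1}b\cdots a^{j_r}b$
  with $1\le j_i\le N$ are represented by based loops of length at
  most $2r$. Hence $h\ge\frac12\log N$.
\end{proof}

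\end{document}
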